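\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A short proof of the continuity of functions of least gradient outside the jump set
\thanks{{\bf Mathematics Subject Classification}: Primary 26B30; Secondary 31E05, 49Q20.
\hfill\break {\it Keywords\,}: least gradient, BV, metric measure space, area functional, jump set, continuity.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
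\maketitle

\begin{abstract}
Hakkarainen, Korte, Lahti and Shanmugalingam showed that on a complete doubling metric measure space with a $(1,1)$-Poincar\'e inequality, functions of least gradient and local minimizers of the area functional have representatives that are continuous at every point outside the jump set. We give one short proof for both cases. It uses the Poincar\'e inequality on small balls to show that a certain upper mean of a minimizer does not increase when the radius of the ball is divided by four. No Sobolev inequality, coarea formula or regularity theory of minimal sets is needed.
\end{abstract}

\section{Introduction}

Functions of least gradient have long been studied in Euclidean spaces through their level sets, which are area minimizing; see \cite{BDeGG} and \cite{SWZ}. They can have jumps, as the Heaviside function shows. In a weighted Euclidean space, even a minimizer of the area functional with Lipschitz boundary data can jump inside the domain \cite{HKL}. Hakkarainen, Korte, Lahti and Shanmugalingam \cite[Theorems~4.1 and~6.2]{HKLS} proved that for both problems, in a complete metric space with a doubling measure and a $(1,1)$-Poincar\'e inequality, jumps are the only discontinuities. The purpose of this note is to give a simpler proof of their theorem.

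The proof in \cite{HKLS} uses a stability theorem and the coarea formula to show that the super-level sets are minimal. It then applies the porosity theorem of \cite{KKLS} and the local boundedness theorem of \cite{HKL}. The area functional requires a further argument with subgraphs in $X\times\R$. The simplest earlier proof known to us, for functions of least gradient, is due to Lahti \cite[Section~3]{L}. He derives a De Giorgi inequality from the coarea formula and a Leibniz rule for BV functions. The Sobolev inequality and De Giorgi's superlinear iteration, applied as in \cite{BB} and \cite{HKL}, then give a supremum estimate, which implies that the approximate limits are semicontinuous.

We keep Lahti's outline and his last step, but reach the supremum estimate more directly. The De Giorgi inequality comes from one pointwise computation with Lipschitz approximations, valid for every convex nondecreasing integrand of linear growth. The Sobolev inequality and the superlinear iteration are replaced by a monotonicity property. For a function $u$ of least gradient it says that, with a suitable constant $A$, the quantity
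\[
H(s)=\inf_{t\in\R}\Big\{t+2A\fint_{B(y,s)}(u-t)_+\,d\mu\Big\}
\]
satisfies $H(s/4)\le H(s)$. As $H(s)$ dominates the mean of $u$ on $B(y,s)$, it follows that $u(y)\le H(s)$ at Lebesgue points. This is the required estimate.

The ingredients have precedents. Raising the truncation level adaptively while the balls shrink to a point is an idea of Kilpel\"ainen and Mal\'y \cite{KM}. Wang \cite[Lemma~3]{W} bases a proof of local boundedness for uniformly elliptic equations in $\R^n$ on an $L^2$ estimate of the same type as our \eqref{eq:step}. Summing the Poincar\'e inequality over a fine covering is a familiar device, see for example \cite[Lemma~2.5]{KMMP}. The infimum defining $H$ is the formula of Rockafellar and Uryasev \cite{RU} for the mean of the largest values of a function. Our contribution is to combine these into a proof that needs only the basic properties of upper gradients and of the relaxed functional.

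Section~2 lists these properties. The supremum estimate is proved in Section~3, and the continuity theorem is deduced in Section~4.

\section{Notation and background}

Throughout, $(X,d)$ is a complete metric space and $\mu$ is a Borel regular outer measure with
\[
0<\mu(B(x,2r))\le c_d\,\mu(B(x,r))<\infty
\]
for all open balls $B(x,r)$. Closed bounded sets are then compact. The set $\Omega\subset X$ is open, and $U\Subset\Omega$ means that $\overline U$ is a compact subset of $\Omega$. For $B=B(x,r)$ we write $aB:=B(x,ar)$ and $u_B:=\fint_Bu\,d\mu:=\mu(B)^{-1}\int_Bu\,d\mu$.

A Borel function $g\ge0$ is an upper gradient of $u$ if $\int_\gamma g\,ds$ bounds the difference of the values of $u$ at the end points of each rectifiable curve $\gamma$. We assume the $(1,1)$-Poincar\'e inequality: there are $c_P>0$ and $\lambda\ge1$ such that
\[
\fint_B|u-u_B|\,d\mu\le c_Pr\fint_{\lambda B}g\,d\mu
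\]
whenever $B$ is a ball of radius $r$, $u$ is locally integrable, and $g$ is an upper gradient of $u$.

For a locally Lipschitz function $u$ on an open set, $g_u$ denotes its minimal $1$-weak upper gradient, see \cite[Chapter~2]{BB}. If $u$ is $L$-Lipschitz, then $g_u\le L$ a.e. For locally Lipschitz $u,v$ and Lipschitz $\eta$ with $0\le\eta\le1$, we have
\begin{gather}
g_u=g_v\quad\text{a.e. in }\{u=v\},\label{eq:local}\\
g_{(1-\eta)u+\eta v}\le(1-\eta)g_u+\eta g_v+|u-v|g_\eta\quad\text{a.e.};\label{eq:product}
\end{gather}
see \cite[Corollary~2.21 and Lemma~2.18]{BB}.

Fix a convex nondecreasing function $f\colon[0,\infty)\to[0,\infty)$ such that
\[
ms\le f(s)\le M(1+s)\qquad\text{for all }s\ge0,
\]
where $0<m\le1\le M$. By convexity, $f$ is $M$-Lipschitz. For an open set $U$ and $u\in L^1_\loc(U)$, let
\[
\F(u,U):=\inf\Big\{\liminf_{i\to\infty}\int_Uf(g_{u_i})\,d\mu:\ \Lip_\loc(U)\ni u_i\to u\text{ in }L^1_\loc(U)\Big\}.
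\]
For other sets $E$, let $\F(u,E)$ be the infimum of $\F(u,U)$ over open $U\supset E$. The choice $f(s)=s$ gives the \emph{total variation} $\|Du\|$, and $f(s)=\sqrt{1+s^2}$ gives the \emph{area functional}. In \cite{HKLS} these are defined with Newtonian functions $u_i$ and arbitrary upper gradients. The result is the same, because $f$ is Lipschitz, Newtonian functions can be approximated in norm by locally Lipschitz ones, and weak upper gradients can be approximated in $L^1$ by upper gradients \cite[Theorem~5.47 and Lemma~1.46]{BB}.

We write $u\in\BV(U)$ if $u\in L^1(U)$ and $\|Du\|(U)<\infty$, and $u\in\BV_\loc(\Omega)$ if this holds for all open $U\Subset\Omega$. The class $\BV_c(\Omega)$ consists of the functions in $\BV(X)$ with compact support in $\Omega$. Clearly $\F(u,U)\le M(\mu(U)+\|Du\|(U))$. If $\F(u,U)<\infty$, then $\F(u,\cdot)$ is a Borel measure on $U$; see \cite[Theorem~3.4]{M} for the total variation and \cite[Section~3]{HKLL} in general. By approximation, the Poincar\'e inequality gives
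\begin{equation}\label{eq:poincare}
\int_B|w-w_B|\,d\mu\le c_Pr\,\|Dw\|(\lambda B)
\end{equation}
for every $w\in L^1_\loc(X)$ and every ball $B$ of radius $r$.

\begin{definition}
We call $u\in\BV_\loc(\Omega)$ an \emph{$\F$-minimizer} in $\Omega$ if $\F(u,K)\le\F(u+\varphi,K)$ for every $\varphi\in\BV_c(\Omega)$, where $K$ is the support of $\varphi$. When $f(s)=s$, such a function is said to be of \emph{least gradient}.
\end{definition}

If $u$ is an $\F$-minimizer, then so is $-u$. Moreover, if $K$ lies in a ball $B\Subset\Omega$, then adding $\F(u,B\setminus K)=\F(u+\varphi,B\setminus K)$ to both sides gives
\begin{equation}\label{eq:min}
\F(u,B)\le\F(u+\varphi,B)<\infty.
\end{equation}

The approximate upper and lower limits of $u$ are
\[
u^\vee(x):=\inf\Big\{t\in\R:\ \lim_{r\to0}\frac{\mu(\{u>t\}\cap B(x,r))}{\mu(B(x,r))}=0\Big\},
\qquad u^\wedge:=-(-u)^\vee.
\]
They satisfy $u^\wedge\le u^\vee$, and the \emph{jump set} is $S_u:=\{u^\wedge<u^\vee\}$. By Lebesgue's differentiation theorem \cite[Chapter~1]{Hei}, almost every point $y$ is a Lebesgue point of a locally integrable function $u$. At such a point, $u(y)=u^\vee(y)=\lim_{r\to0}u_{B(y,r)}$.

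\section{A supremum estimate for minimizers}

The continuity theorem rests on the following estimate.

\begin{proposition}\label{prop:sup}
Let $u$ be an $\F$-minimizer in $\Omega$, let $B(x,2r)\Subset\Omega$, and let $t\in\R$. Then
\[
\esssup_{B(x,r)}u\le t+C\Big(\fint_{B(x,2r)}(u-t)_+\,d\mu+f(0)\,r\Big),
\]
where $C$ depends only on $c_d$, $c_P$, $\lambda$ and $M/m$.
\end{proposition}

Two lemmas precede the proof. The first is a De Giorgi inequality, obtained from the classical competitor $u-\eta(u-t)_+$; compare \cite{HKL} and \cite{L}.

\begin{lemma}\label{lem:DG}
Let $u$ be an $\F$-minimizer in $\Omega$, let $B=B(x,r)\Subset\Omega$, and let $w:=(u-t)_+$ with $t\in\R$. Then
\[
r\,\frac{\|Dw\|(\frac12B)}{\mu(B)}\le\frac{4M}{m}\big(w_B+f(0)\,r\big).
\]
\end{lemma}

\begin{proof}
Let $\eta:=\min\{1,(3-4d(x,\cdot)/r)_+\}$. Then $\eta=1$ in $\frac12B$, the support $S$ of $\eta$ is a compact subset of $B$, and $g_\eta\le(4/r)\chi_S$ a.e. Choose $u_i\in\Lip_\loc(B)$ with $u_i\to u$ in $L^1_\loc(B)$ and $\int_Bf(g_{u_i})\,d\mu\to\F(u,B)$. Put
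\[
w_i:=(u_i-t)_+,\qquad v_i:=u_i-\eta w_i,\qquad\theta_i:=\eta\chi_{\{u_i>t\}}.
\]
Since $v_i=(1-\eta)u_i+\eta\min\{u_i,t\}$, the rules \eqref{eq:local} and \eqref{eq:product} give
\[
\eta g_{w_i}=\theta_ig_{u_i}\qquad\text{and}\qquad g_{v_i}\le(1-\theta_i)g_{u_i}+w_ig_\eta\quad\text{a.e. in }B.
\]
As $f$ is nondecreasing, $M$-Lipschitz and convex, and $f(s)\ge ms$, we get
\begin{align*}
f(g_{v_i})&\le(1-\theta_i)f(g_{u_i})+\theta_if(0)+Mw_ig_\eta\\
&\le f(g_{u_i})-m\eta g_{w_i}+f(0)+Mw_ig_\eta.
\end{align*}
Integration over $B$ yields
\begin{equation}\label{eq:approx}
\int_B\big(f(g_{v_i})+m\eta g_{w_i}\big)\,d\mu
\le\int_Bf(g_{u_i})\,d\mu+f(0)\mu(B)+\frac{4M}{r}\int_Sw_i\,d\mu.
\end{equation}
Now $w_i\to w$ and $v_i\to u-\eta w$ in $L^1_\loc(B)$, so letting $i\to\infty$ gives
\[
\F(u-\eta w,B)+m\|Dw\|(\tfrac12B)\le\F(u,B)+f(0)\mu(B)+\frac{4M}{r}\int_Bw\,d\mu.
\]
The functions $\eta w_i$, extended by zero, converge to $\eta w$ in $L^1(X)$. By \eqref{eq:approx}, their gradients $g_{\eta w_i}\le\eta g_{w_i}+w_ig_\eta$ are bounded in $L^1(X)$. Thus $\eta w\in\BV_c(\Omega)$, and \eqref{eq:min} gives $\F(u,B)\le\F(u-\eta w,B)<\infty$. We may therefore drop both $\F$-terms, and the claim follows since $M\ge1$.
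\end{proof}

The second lemma takes the place of the Sobolev inequality. It does not involve minimizers.

\begin{lemma}\label{lem:cover}
For each $\eps>0$ there is $A=A(\eps,c_d,c_P,\lambda)\ge1$ such that
\[
\fint_{\frac14B}(w-Aw_B)_+\,d\mu\le\eps\,r\,\frac{\|Dw\|(\frac12B)}{\mu(B)}
\]
for every ball $B$ of radius $r$ and every nonnegative $w\in L^1(B)$ with $\|Dw\|(\frac12B)<\infty$.
\end{lemma}

\begin{proof}
Let $0<\sigma\le1/(4\lambda)$. Take a maximal set of points $x_j\in\frac14B$ with mutual distances at least $\sigma r$, and let $B_j:=B(x_j,\sigma r)$. These balls cover $\frac14B$, and $\lambda B_j\subset\frac12B$. The balls $\frac12B_j$ are disjoint, so by doubling no point lies in more than $N$ of the balls $\lambda B_j$, where $N=N(c_d,\lambda)$ is independent of $\sigma$.

Since $B\subset B(x_j,2r)$, doubling also gives $\mu(B)\le A\mu(B_j)$ with $A=A(c_d,\sigma)\ge1$. As $w\ge0$, it follows that $w_{B_j}\le Aw_B$, and hence $(w-Aw_B)_+\le|w-w_{B_j}|$. By \eqref{eq:poincare},
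\[
\int_{\frac14B}(w-Aw_B)_+\,d\mu\le\sum_j\int_{B_j}|w-w_{B_j}|\,d\mu\le c_PN\sigma r\,\|Dw\|(\tfrac12B).
\]
Divide by $\mu(\frac14B)\ge c_d^{-2}\mu(B)$, and choose $\sigma$ so that $c_d^2c_PN\sigma\le\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sup}]
Let $A$ be given by Lemma~\ref{lem:cover} with $\eps=m/(16M)$, and let $y\in B(x,r)$ be a Lebesgue point of $u$. For $0<s\le r$ and $k\in\R$, define
\[
e(s,k):=\fint_{B(y,s)}(u-k)_+\,d\mu+f(0)\,s,\qquad H(s):=\inf_{k\in\R}\{k+2Ae(s,k)\}.
\]
Fix $s$ and $k$, and write $e:=e(s,k)$, $B:=B(y,s)$ and $w:=(u-k)_+$. Since $w_B\le e$, Lemmas~\ref{lem:cover} and~\ref{lem:DG} give
\[
\fint_{\frac14B}(u-k-Ae)_+\,d\mu\le\fint_{\frac14B}(w-Aw_B)_+\,d\mu\le\eps\,\frac{4M}{m}\,e=\frac e4.
\]
Adding $f(0)s/4\le e/4$, we obtain
\begin{equation}\label{eq:step}
e(s/4,\,k+Ae)\le e/2.
\end{equation}
Thus the level $k+Ae$ shows that $H(s/4)\le(k+Ae)+Ae=k+2Ae$. Taking the infimum over $k$, we arrive at
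\[
H(s/4)\le H(s).
\]
Also $u_{B(y,s)}\le H(s)$, because $u\le k+(u-k)_+$ for every $k$ and $2A\ge1$. Therefore
\[
u(y)=\lim_{j\to\infty}u_{B(y,4^{-j}r)}\le H(r)\le t+2Ae(r,t).
\]
Since $B(y,r)\subset B(x,2r)\subset B(y,4r)$, the claim follows with $C=2Ac_d^2$.
\end{proof}

\section{Continuity outside the jump set}

We can now prove the main result. The cases $f(s)=s$ and $f(s)=\sqrt{1+s^2}$ contain Theorems~4.1 and~6.2 of \cite{HKLS}, respectively. The deduction from the supremum estimate follows Lahti \cite{L}.

\begin{theorem}
Let $\Omega\subset X$ be open and let $u$ be an $\F$-minimizer in $\Omega$. Then $u^\vee$ and $u^\wedge$ are real-valued in $\Omega$, $u^\vee$ is upper semicontinuous, and $u^\wedge$ is lower semicontinuous. In particular, the representative $u^\vee$ of $u$ is continuous at every point of $\Omega\setminus S_u$.
\end{theorem}

\begin{proof}
Let $x\in\Omega$. By Proposition~\ref{prop:sup}, applied to $u$ and $-u$ with $t=0$, there is $L<\infty$ such that $|u|\le L$ a.e. in a neighborhood of $x$. Hence $u^\vee(x)$ and $u^\wedge(x)$ are finite.

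Let $t>u^\vee(x)$, so that $\{u>t\}$ has density zero at $x$. For small $r>0$, Proposition~\ref{prop:sup} gives
\[
\sup_{B(x,r)}u^\vee\le\esssup_{B(x,r)}u
\le t+C(L+|t|)\frac{\mu(\{u>t\}\cap B(x,2r))}{\mu(B(x,2r))}+Cf(0)\,r.
\]
The right-hand side tends to $t$ as $r\to0$. Letting $t$ decrease to $u^\vee(x)$, we see that $u^\vee$ is upper semicontinuous at $x$. The same argument for $-u$ shows that $u^\wedge$ is lower semicontinuous at $x$. Since $u^\wedge\le u^\vee$, we conclude that
\[
u^\wedge(x)\le\liminf_{y\to x}u^\vee(y)\le\limsup_{y\to x}u^\vee(y)\le u^\vee(x).
\]
If $x\notin S_u$, the two ends are equal, and so $u^\vee$ is continuous at $x$.
\end{proof}

\end{document}
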